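\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\Tr{{\rm Tr}}
\def\Var{{\rm Var}}
\def\Re{{\rm Re}}
\def\E{\mathbb{E}}
\def\T{\mathbb{T}}
\def\CA{{\cal A}}
\def\CK{{\cal K}}
\def\CR{{\cal R}}
\def\CV{{\cal V}}
\def\ef{\epsilon_{\to}}
\def\er{\epsilon_{\leftrightarrow}}

\title{\bf Designs, Time Reversal, and Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Evolution by a random Hamiltonian is a common stand-in for a Haar random unitary, and the quality of this substitution is measured by the order of the unitary design it forms. We determine this order, up to logarithmic factors, for evolution by an $L\times L$ Gaussian Unitary Ensemble (GUE) Hamiltonian at every time $t$ beyond a constant. Against adaptive experiments that only evolve forward, the order is $\min(t^3,L)$. It saturates at $t\sim L^{1/3}$, well before the dip of the spectral form factor, and does not fall at late times. Against experiments that can also reverse time, the order follows the form factor: it grows as $t^{3/2}$, peaks at $L^{3/4}$ at the dip, falls as $L/\sqrt t$ along the ramp, and settles at $\sqrt L$. The main tool is a theorem about fixed spectra. A random ordering of any sufficiently flat list of $L$ eigenphases cannot be told from independent uniform phases with $o(L/\log^2L)$ forward queries, even if the eigenbasis is known.
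\end{abstract}

\tableofcontents

\section{Introduction}

Chaotic quantum dynamics is often modeled by a Haar random unitary, for instance in the study of information retrieval from black holes \cite{HP}. Unitary $k$-designs make this modeling quantitative, and they link randomness to scrambling and complexity \cite{RY}. A time-independent Hamiltonian has a second signature of chaos in its spectral form factor, with its slope, dip, ramp and plateau \cite{BHRM}. It is natural to ask how these features control the order of the design that the evolution forms.

Cotler, Hunter-Jones, Liu and Yoshida \cite{CHLY} studied this question for $U=e^{-iHt}$, with $H$ an $L\times L$ GUE matrix. From frame potentials at small $k$, extrapolated to general $k$, they concluded that the ensemble is an approximate $k$-design for $k\ll L$ at the dip time $t\sim\sqrt L$, and departs from a design afterwards. The frame potential is a $2$-norm, and it does not directly tell us what an experiment with $k$ uses of $U$ can detect.

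Later work has addressed this operational question. Chen, Docter, Xu, Bouland and Hayden \cite{CDXBH} showed that a conjugation-invariant ensemble with small trace moments fools adaptive experiments, and deduced that a product of two GUE exponentials is a design of order $L^{\Omega(1)}$. Gu, Quek, Yelin, Eisert and Leone \cite{Gu} proved that a single GUE exponential is indistinguishable from Haar, even given the inverse, once $t$ is superpolynomial in $\log L$. Ghosh, Mirani, Quek and Xu \cite[Lemma 10]{GMQX} obtained an adaptive $k$-design for $t=\Omega(k^{7/3})$ and $L=\Omega(k^{47/3})$, that is, for
\[
k\lesssim\min\big(t^{3/7},L^{3/47}\big).
\]
Other recent work treats nearly local Hamiltonians \cite{Cui} and sequences of quenches \cite{ZZS}. To our knowledge, the correct order for GUE evolution was not known, and no operational bound for it went beyond $k\sim\sqrt L$. This is also the scale at which the $k^2/L$ error of the path-recording method \cite{MH} becomes large.

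In this paper we find the order up to logarithms, with bounds in both directions. For forward evolution we show that the design order $k_\to$ satisfies
\begin{equation}
\min\Big(t^3,\frac{L}{\log^2L}\Big)\lesssim k_\to(t)\lesssim\min(t^3,L).
\end{equation}
Thus the range $k\ll L$ suggested in \cite{CHLY} for the dip holds operationally, up to $\log^2L$, at \emph{every} time $t\ge L^{1/3}$, and no larger range holds against adaptive experiments. The dip reappears when the experiment can run time backwards. In that case the order is $L/\sqrt{\CR_2(t)}$ up to a factor $\sqrt{\log L}$, where $\CR_2$ is the form factor with its oscillations replaced by their envelope.

That inverse queries can give a quadratic advantage is known. Tang and Wright \cite{TW} proved it for trace estimation, using diagonal unitaries with \emph{independent} phases; see \cite{Allen,WCC} for related separations. The eigenphases of GUE evolution and of a Haar unitary are strongly correlated, and this is the difficulty we must overcome. As in \cite{Gu}, we compare both ensembles with independent phases. Our new step is to write a shuffled spectrum exactly as a mixture of independent phases with \emph{complex} weights, and to show that forward experiments remain bounded on such weights.

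Section~\ref{sec:spec} collects the spectral facts we need, and Section~\ref{sec:results} defines the design orders and states the results. We treat forward evolution in Section~\ref{sec:fwd} and time reversal in Section~\ref{sec:rev}. Section~\ref{sec:tests} gives the experiments that match these bounds, and Section~\ref{sec:disc} is a discussion. Two technical lemmas are proved in the appendices.

\section{Spectral statistics of GUE evolution}\label{sec:spec}

We take $H$ with density proportional to $e^{-\frac L2\Tr H^2}$, acting on $n$ qubits, so that $L=2^n$. Throughout, $L\ge L_0$ and $t\ge t_0$ for sufficiently large absolute constants $L_0,t_0$. The letters $c,C$ denote positive absolute constants which may change from line to line.

\subsection{Form factors}

For a unitary $U$ write $\tau_p=\Tr(U^p)/L$. Haar unitaries have $\E|\tau_p|^2=\min(p,L)/L^2$ for $p\ge1$ \cite{DE}. For $U=e^{-iHt}$ we have $\E|\tau_p|^2=\CR_2(pt)/L^2$, where
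\begin{equation}
\CR_2(s)=L^2u(s)^2+\CV(s),\qquad u(s)=\frac1L\E\,\Tr\, e^{-iHs},\qquad \CV(s)=\Var\big(\Tr\, e^{-iHs}\big).
\end{equation}
The shapes of $u$ and $\CV$ are well known \cite{BH,CHLY}. We need bounds that are uniform in time, and we derive them in Appendix~\ref{app:gue}.

\begin{lemma}\label{lem:gue}
Let $s\ge1$.
\begin{enumerate}
\item[(a)] $|u(s)|\le Cs^{-3/2}+CL^{-4/3}\,\mathbf 1[L\le s\le3L]$. For $s\le2\sqrt L$ we have $s\,u(s)=J_1(2s)+O(L^{-3/4})$.
\item[(b)] $\CV(s)\le\min(2s,L)$, and $\CV(s)\ge c\min(s,L)$ if $s\ge8$.
\item[(c)] If $h:\mathbb R\to\mathbb C$ is bounded and $X=\Tr\,h(H)$, then $\Var X\le\E\,\Tr|h(H)|^2$ and
\[
\E|X-\E X|^4\le C(\Var X)^2+C\|h\|_\infty^2\Var X.
\]
\end{enumerate}
\end{lemma}

Define the envelope of the normalized form factor by
\begin{equation}
\Delta(t)^2=\frac1{t^3}+\frac{t_*}{L^2},\qquad t_*=\min(t,L).
\end{equation}
Note that $\Delta(t)^2\ge L^{-3/2}$. Lemma~\ref{lem:gue} gives
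\begin{equation}\label{eq:R2}
\CR_2(s)\le CL^2\Delta(s)^2,\qquad \alpha_t:=2\sum_{p\ge1}|u(pt)|\le C\big(t^{-3/2}+L^{-1}\big).
\end{equation}
For the second bound, at most $3L/t$ values of $pt$ lie in $[L,3L]$, and $L^{-1/3}t^{-1}\le t^{-3/2}+L^{-1}$.

The envelope is attained by $U$ or by $U^2$. More precisely, for each $t$ there is $p\in\{1,2\}$ with
\begin{equation}\label{eq:moments}
\E|\tau_p|^2\ge c\,\Delta(t)^2,\qquad \E|\tau_p|^4\le C\Delta(t)^4.
\end{equation}
The upper bound follows from (a)--(c). For $t\ge\sqrt L$, the lower bound is (b) with $p=1$. For $t\le\sqrt L$, it follows from (a) and $J_1(2s)=(\pi s)^{-1/2}\cos(2s-\frac{3\pi}4)+O(s^{-3/2})$, because the periodic functions $\cos(2t-\frac{3\pi}4)$ and $\cos(4t-\frac{3\pi}4)$ have no common zero.

\subsection{Flatness of the spectrum}

Let $m$ be the uniform probability measure on the unit circle $\T$. We call a complex measure $\nu$ with $\nu(\T)=1$ \emph{$(\alpha,\beta)$-flat} if, for every arc $I$,
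\begin{equation}
|\nu(I)-m(I)|\le\alpha\,m(I)+\sqrt{\beta\,m(I)}+\beta.
\end{equation}
A list $z\in\T^L$ is called flat if its empirical measure $\frac1L\sum_j\delta_{z_j}$ is.

\begin{lemma}\label{lem:flat}
With probability at least $1-C/L$, the spectrum of $e^{-iHt}$ is $(\alpha_t,C\log L/L)$-flat. The same holds with $\alpha_t$ replaced by $0$ for $V^q$, where $V$ is Haar random and $q\ge1$ is any integer.
\end{lemma}

\begin{proof}
The eigenvalues of $H$ and of $V$ are determinantal processes with projection kernels. The number of them in any Borel set is therefore distributed as a sum of independent Bernoulli variables \cite[Theorem 7]{HKPV}. This applies to the number $N_I$ of eigenvalues of $e^{-iHt}$ in an arc $I$.

The mean empirical measure has density $1+2\sum_pu(pt)\cos p\theta$. Hence $|\E N_I-Lm(I)|\le\alpha_tLm(I)$, where $\alpha_t\le1/2$. For $V^q$ we have $\E N_I=Lm(I)$. In both cases Bernstein's inequality gives
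\[
|N_I-\E N_I|\le C\big(\sqrt{Lm(I)\log L}+\log L\big)
\]
except with probability $2L^{-3}$. Take a union bound over the $O(L^2)$ arcs whose endpoints are $L$-th roots of unity. Every arc is sandwiched between two of these, with measures within $2/L$ of its own.
\end{proof}

\section{Design orders and random matrices}\label{sec:results}

\subsection{Query experiments}

A \emph{$k$-query experiment} prepares a state
\[
\psi_U=V_kQ_kV_{k-1}\cdots V_1Q_1V_0|0\rangle
\]
and accepts with probability $\|\Pi\psi_U\|^2$. The $V_l$ are fixed unitaries on the system and an arbitrarily large ancilla, $\Pi$ is a projector, and the queries $Q_l$ act on the system. Intermediate measurements and feedback are included, by deferring the measurements.

In a \emph{forward} experiment every $Q_l$ is $U$. In a \emph{reversible} experiment each $Q_l$ is one of $U,U^\dagger,U^T,\bar U$, in an order fixed in advance; such queries are the ones used to define strong designs \cite{Strong}. In both cases a global phase of $U$ has no effect.

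Let $\ef(k,t)$ be the supremum, over forward $k$-query experiments, of the difference between the mean acceptance probabilities for $U=e^{-iHt}$ and for Haar $U$. Define $\er(k,t)$ likewise for reversible experiments. Both are nondecreasing in $k$. Parallel queries are a special case of forward ones, so the $k$-fold channels of the two ensembles are within $2\ef(k,t)$ in diamond norm.

\subsection{Results and time scales}

\begin{theorem}[Forward evolution]\label{thm:fwd}
For all $k\ge2$,
\begin{equation}
c\min\big(1,k\Delta(t)^2\big)\le\ef(k,t)\le Ck\Big(\frac1{t^3}+\frac{\log^2L}L\Big).
\end{equation}
Moreover, $\ef(L,t)\ge c$.
\end{theorem}

\begin{theorem}[Time reversal]\label{thm:rev}
For all $k\ge2$,
\begin{equation}
c\min\big(1,k^2\Delta(t)^2\big)\le\er(k,t)\le Ck^2\Big(\frac1{t^3}+\frac{t_*\log(eL/t_*)}{L^2}\Big).
\end{equation}
\end{theorem}

The upper bounds also hold for $k=1$. Fix a tolerance $\epsilon_0$ smaller than the constants $c$ above. Let $k_\to(t)$ and $k_\leftrightarrow(t)$ be the largest $k$ for which the respective error is at most $\epsilon_0$. Then, with $c'$ depending only on $\epsilon_0$,
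\begin{equation}
\Big\lfloor c'\min\Big(t^3,\frac L{\log^2L}\Big)\Big\rfloor\le k_\to\le\min(t^3,L),\qquad
\Big\lfloor\frac{c'}{\Delta\sqrt{\log L}}\Big\rfloor\le k_\leftrightarrow\le\frac1\Delta.
\end{equation}
The factor $\sqrt{\log L}$ can be dropped for $t\le\sqrt L/(\log L)^{1/4}$ and for $t\ge L$. Up to logarithms, the time scales and orders are as follows.
\begin{center}
\begin{tabular}{c|c|c|c}
regime & time & $k_\to$ & $k_\leftrightarrow$\\ \hline
early slope & $t\le L^{1/3}$ & $t^3$ & $t^{3/2}$\\
late slope & $L^{1/3}\le t\le\sqrt L$ & $L$ & $t^{3/2}$\\
dip & $t\sim\sqrt L$ & $L$ & $L^{3/4}$\\
ramp & $\sqrt L\le t\le L$ & $L$ & $L/\sqrt t$\\
plateau & $t\ge L$ & $L$ & $\sqrt L$
\end{tabular}
\end{center}

\section{Forward evolution and shuffled spectra}\label{sec:fwd}

Fix a forward $k$-query experiment and a basis $W$, and let $U=W\,{\rm diag}(z)\,W^\dagger$. The acceptance probability is $F(z)=\|G(z)\|^2$, where $G=\Pi\psi_U$ is a vector-valued polynomial in $z_1,\dots,z_L$. It is homogeneous of degree $k$, and $\|G\|\le1$ on $\T^L$. For a complex measure $\nu$ of total mass one, put
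\begin{equation}
\CA(\nu)=\int F\,d\nu^{\otimes L}.
\end{equation}
Thus $\CA(m)$ is the acceptance probability for independent uniform phases. The aim of this section is the following statement, in which the experiment may depend on both $W$ and $z$.

\begin{theorem}[Shuffled spectra]\label{thm:shuffle}
Let $z\in\T^L$ be $(\alpha,\beta)$-flat, with $\alpha\le1/2$ and $\beta\ge\log L/L$. If $\pi$ is a uniformly random permutation of the $L$ entries, then
\begin{equation}
\big|\E_\pi F(\pi z)-\CA(m)\big|\le Ck\,(\alpha^2+\beta\log L).
\end{equation}
\end{theorem}

\subsection{Independent phases with complex weights}

When $\nu$ is complex, $\CA(\nu)$ is not a probability, and the obvious bound on it is exponentially large. We first show that it stays bounded near $m$. As in \cite{TW}, the reason is that forward queries only raise the degree in each variable. The proof has the usual form of a complex hypercontractive estimate \cite{Beckner}: a one-variable inequality, followed by tensorization.

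Let $a_p^+=\int z^p\,d\nu$ and $a_p^-=\int z^p\,d\bar\nu$. For $\gamma>0$ set
\begin{equation}
a^\pm(\zeta)=\sum_{p\ge1}a^\pm_p\zeta^p,\qquad
\Sigma_\nu(\gamma)=\max_\pm\sum_{j\ge1}\ \max_{|\zeta|=e^{-j\gamma}}|a^\pm(\zeta)|^2.
\end{equation}

\begin{lemma}\label{lem:growth}
If $\Sigma_\nu(\gamma)\le1/16$, then $|\CA(\nu)|\le e^{2k\gamma}$.
\end{lemma}

\begin{proof}
Consider one-variable polynomials $g=\sum_jg_jz^j$ of degree at most $k$, with $\langle f,g\rangle=\sum_j\bar f_jg_j$. Define $(A_\pm g)_j=\sum_{p\ge1}a_p^\pm g_{j+p}$ and $J_\pm g=\big((1+A_\pm)g,\ \pm A_\pm g\big)$. Then
\begin{equation}\label{eq:factor}
\int\bar fg\,d\nu=\langle f,g\rangle+\langle f,A_+g\rangle+\langle A_-f,g\rangle=\langle J_-f,J_+g\rangle.
\end{equation}
Fix a sign and drop it from the notation. Let $r=e^\gamma$, and let $\mu$ have density $1+2\Re\,a(\bar z/r)$ with respect to $m$. Since $|a|\le1/4$ on $|\zeta|=1/r$, this is a probability measure. Its moments are $\int z^pd\mu=a_pr^{-p}$. We claim that
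\begin{equation}\label{eq:onesite}
\|Jg\|^2\le\int|g(rz)|^2\,d\mu(z).
\end{equation}

Let $R={\rm diag}(r^{2j})$ and $D^2=\langle g,(R-1)g\rangle$. The two sides of \eqref{eq:onesite} are
\[
\|g\|^2+2\Re\langle g,Ag\rangle+2\|Ag\|^2\qquad\text{and}\qquad\langle g,Rg\rangle+2\Re\langle Rg,Ag\rangle.
\]
The right side minus the left side is therefore
\[
D^2+2\Re\langle(R-1)g,Ag\rangle-2\|Ag\|^2.
\]
Both $1$ and $R-1$ lie between $0$ and $R$. So if $\|R^{1/2}Ag\|\le D/4$, this difference is at least $(1-\frac12-\frac18)D^2\ge0$.

To bound $\|R^{1/2}Ag\|$, take a unit vector $f$ and let $b(\zeta)=a(\zeta/r)\sum_j\bar f_j\zeta^j=\sum_{l\ge1}b_l\zeta^l$. Then $\langle f,R^{1/2}Ag\rangle=\sum_{l\ge1}r^lg_lb_l$. By Cauchy--Schwarz and Parseval,
\[
|\langle f,R^{1/2}Ag\rangle|^2\le D^2\sum_{l\ge1}\frac{|b_l|^2}{1-r^{-2l}}
=D^2\sum_{j\ge0}\int|b(r^{-j}z)|^2\,dm(z)\le D^2\,\Sigma_\nu(\gamma)\le\frac{D^2}{16}.
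\]
This proves \eqref{eq:onesite}.

An inequality between positive semidefinite forms is preserved by tensor powers, and by tensoring with the identity on the space where $G$ takes its values. Hence
\[
\|J_\pm^{\otimes L}G\|^2\le\int\|G(rz)\|^2\,d\mu_\pm^{\otimes L}\le r^{2k}.
\]
By \eqref{eq:factor} we have $\CA(\nu)=\langle J_-^{\otimes L}G,J_+^{\otimes L}G\rangle$, and the lemma follows.
\end{proof}

Boundedness in a complex neighborhood of $m$ forces $\CA$ to vary slowly.

\begin{lemma}\label{lem:close}
Let $\nu$ be an $(\alpha,\beta)$-flat complex measure, let $\eta=\alpha^2+\beta\log L$, and let $k\le L$. Then
\[
|\CA(\nu)-\CA(m)|\le Ck\eta\,e^{Ck\eta}.
\]
\end{lemma}

\begin{proof}
Put $\sigma=\nu-m$, which has total mass zero. We first bound $a^+(\zeta)=\int\frac{\zeta z}{1-\zeta z}\,d\sigma(z)$. Flatness is invariant under rotations, so we may take $\zeta=\rho\in(0,1)$. With $\ell=1-\rho$ and $|\theta|\le\pi$, the integrand at $z=e^{i\theta}$ has $\theta$-derivative at most $C\rho/(\ell+|\theta|)^2$ in modulus. Subtract its value at $\theta=\pi$, integrate by parts, and use flatness on the arcs between $0$ and $\theta$. This gives
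\[
|a^+(\zeta)|\le C\rho\int_0^\pi\frac{\alpha\theta+\sqrt{\beta\theta}+\beta}{(\ell+\theta)^2}\,d\theta
\le C\rho\Big(\alpha\log\frac e\ell+\sqrt{\frac\beta\ell}+\frac\beta\ell\Big).
\]
The same bound holds for $a^-$. At $\rho=e^{-y}$ we have $\ell\ge c\min(y,1)$, so
\[
|a^\pm(\zeta)|^2\le C\Big(\alpha^2e^{-2y}\log^2\frac e{\min(y,1)}+\beta\,\frac{e^{-y}}y+\frac{\beta^2}{y^2}\Big).
\]
The first term is decreasing and integrable in $y$. Summing over $y=j\gamma$, we find for $\gamma\ge\max(\eta,1/L)$ that
\begin{equation}
\Sigma_\nu(\gamma)\le C\Big(\frac{\alpha^2}\gamma+\frac\beta\gamma\log\frac1{1-e^{-\gamma}}+\frac{\beta^2}{\gamma^2}\Big)\le\frac{C_1\eta}\gamma,
\end{equation}
where $C_1\ge1$ is an absolute constant.

Choose $\gamma=\max(1/k,16C_1\eta)$ and $S^2=\gamma/(16C_1\eta)\ge1$. For complex $s$ we have $\Sigma_{m+s\sigma}=|s|^2\Sigma_\nu$. By Lemma~\ref{lem:growth}, the polynomial
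\[
\phi(s)=\CA(m+s\sigma)-\CA(m)
\]
satisfies $|\phi(s)|\le2e^{2k\gamma}$ for $|s|\le S$.

Since $F$ is invariant under a global rotation, its $m$-average over all variables but one is constant in the remaining variable. As $\sigma$ has mass zero, it follows that $\phi'(0)=0$. Also $\phi(0)=0$, so the Schwarz lemma gives $|\phi(1)|\le2e^{2k\gamma}/S^2$. Now use $1\le k\gamma\le1+16C_1k\eta$.
\end{proof}

\subsection{A shuffle as a mixture of complex product measures}

A random ordering fixes the number of entries of each kind, whereas independent sampling lets these numbers fluctuate. We cancel the fluctuations by giving the sampling probabilities an imaginary random part. This is similar in spirit to Glynn's formula for the permanent \cite{Glynn} and to the positive-$P$ representation \cite{DG}. Here it is essential that the mixing measure has bounded total variation, and we achieve this by splitting the list in half repeatedly.

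Let $\CK\subset\mathbb C$ be the filled ellipse centered at $0$ with real semi-axis $3/4$ and imaginary semi-axis $3/2$. The next lemma is proved in Appendix~\ref{app:split}.

\begin{lemma}\label{lem:split}
On $\CK$ we have $|1\pm x|/2\le\kappa:=\sqrt{43/48}<1$. For every even $N\ge2$ there is a complex measure $\omega_N$ on $\CK$, of total mass one, such that for $0\le p\le N$
\begin{equation}\label{eq:split}
\int\Big(\frac{1+x}2\Big)^p\Big(\frac{1-x}2\Big)^{N-p}d\omega_N(x)=\delta_{p,N/2}\binom N{N/2}^{-1}.
\end{equation}
Its total variation obeys $\|\omega_N\|\le1+Ce^{-cN}$, and $|\omega_N|\{N|x|^2>y\}\le Ce^{-cy}$ for $y\ge0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:shuffle}]
Let $\eta=\alpha^2+\beta\log L$. We may assume $k\eta\le c_0$ for a small absolute constant $c_0$, since otherwise the claim is trivial. In particular $k\log^2L\le c_0L$.

\medskip\noindent{\bf Rounding.}
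Let $N_0$ be a power of two with $K\log L\le N_0<2K\log L$, where $K$ is a large absolute constant. Sort the phases in $[0,2\pi)$ and cut them into consecutive blocks of $N_0$ entries. Replace every entry by the first entry of its block. Call the new list $z'$, and its empirical measure $\nu'$.

The open arc $I$ spanned by a block contains at most $N_0$ entries. By flatness, $m(I)/2\le N_0/L+\sqrt{\beta m(I)}+\beta$, so $m(I)\le C\beta$. Each query thus changes by at most $C\beta$ in operator norm, and
\begin{equation}\label{eq:round}
|F(\pi z)-F(\pi z')|\le Ck\beta\quad\text{for every }\pi.
\end{equation}
The counting function of the phases changes by at most $N_0$, so $\nu'$ is $(\alpha,C\beta)$-flat.

\medskip\noindent{\bf The mixture.}
Take the complete binary tree whose leaves are the blocks, in order. Let $N_v$ be the number of entries below a node $v$. Attach a variable $x_v\in\CK$ to each internal node, and let $\Omega=\prod_v\omega_{N_v}$. Give the root weight $1$, and give the two children of $v$ the weights $w_v(1\pm x_v)/2$, where $w_v$ is the weight of $v$. Let $\nu_x$ put the weight of each leaf at the phase of that block. Then $\nu_x$ has total mass one, and we claim that
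\begin{equation}\label{eq:mixture}
\E_\pi F(\pi z')=\int\CA(\nu_x)\,d\Omega(x).
\end{equation}

Indeed, $\nu_x^{\otimes L}$ gives a sequence of $L$ leaves the weight $\prod_v(\frac{1+x_v}2)^{p_v}(\frac{1-x_v}2)^{q_v}$. Here $p_v$ and $q_v$ count the terms of the sequence below the two children of $v$. If $p_v\ne q_v$ for some $v$, take a highest such node. It has $p_v+q_v=N_v$, so its factor integrates to zero by \eqref{eq:split}. The remaining sequences are those in which every leaf occurs $N_0$ times. They all receive the same weight, and the total is one. This proves \eqref{eq:mixture}.

For $K$ large enough, $\|\Omega\|\le\exp(CLe^{-cN_0})\le2$. Define $\Lambda=\max(1,\max_vN_v|x_v|^2)$. A union bound gives
\begin{equation}\label{eq:tail}
|\Omega|\{\Lambda>y\}\le CLe^{-cy}\qquad(y\ge1).
\end{equation}

\medskip\noindent{\bf Flatness of $\nu_x$.}
We have $w_v=\frac{N_v}L\prod_{v'}(1\pm x_{v'})$, with the product over strict ancestors $v'$ of $v$. If $N_v\ge\Lambda$, then
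\[
\sum_{v'}|x_{v'}|\le\sum_{j\ge1}\sqrt{\Lambda/(2^jN_v)}\le3\sqrt{\Lambda/N_v}\le3,
\]
and therefore
\begin{equation}\label{eq:big}
|w_v-N_v/L|\le C\sqrt{\Lambda N_v}/L.
\end{equation}
If $N_v<\Lambda$, let $v^*$ be the lowest ancestor with $N_{v^*}\ge\Lambda$, or the root if there is none. Then $N_{v^*}<2\Lambda$ and $|w_{v^*}|\le C\Lambda/L$. If $v$ lies $j$ levels below $v^*$, the bound $|1\pm x|/2\le\kappa$ gives
\begin{equation}\label{eq:small}
|w_v-N_v/L|\le C\kappa^j\Lambda/L.
\end{equation}

The blocks whose phases lie in an arc $I$ form a cyclic interval of leaves. This interval is a disjoint union of subtrees, at most four from each level, each with $N_v\le L\nu'(I)$. Summing the geometric series from \eqref{eq:big} and \eqref{eq:small}, we get
\[
|\nu_x(I)-\nu'(I)|\le C\sqrt{\Lambda\nu'(I)/L}+C\Lambda/L.
\]
Since $\nu'(I)\le C(m(I)+\beta)$, the measure $\nu_x$ is $\big(\alpha,C(\beta+\Lambda/L)\big)$-flat for every $x$.

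\medskip\noindent{\bf Averaging.}
Apply Lemma~\ref{lem:close} to $\nu_x$ in \eqref{eq:mixture}, using $\int d\Omega=1$ and $k\eta\le c_0$. With $\lambda=Ck\log L/L$, we obtain
\begin{equation}\label{eq:avg}
\big|\E_\pi F(\pi z')-\CA(m)\big|\le Ck\int\Big(\eta+\frac{\Lambda\log L}L\Big)e^{\lambda\Lambda}\,d|\Omega|.
\end{equation}
For $c_0$ small we have $\lambda\le1/\log L$. Split the integral at $\Lambda=C\log L$. Below this value $e^{\lambda\Lambda}\le C$, and above it \eqref{eq:tail} is at most $Ce^{-cy/2}$. Hence
\[
\int e^{\lambda\Lambda}\,d|\Omega|\le C,\qquad\int\Lambda e^{\lambda\Lambda}\,d|\Omega|\le C\log L.
\]
As $\log^2L/L\le\eta$, the right side of \eqref{eq:avg} is at most $Ck\eta$. Adding \eqref{eq:round} completes the proof.
\end{proof}

\subsection{Designs for the GUE}

Both $e^{-iHt}$ and a Haar unitary can be written as $W\,{\rm diag}(\pi z)\,W^\dagger$, where $W$ is Haar, $\pi$ is uniform, $z$ is the spectrum, and the three are independent. Condition on $W$ and $z$, and apply Lemma~\ref{lem:flat} and Theorem~\ref{thm:shuffle}. For each ensemble, the mean acceptance probability is within
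\[
Ck\Big(\alpha_t^2+\frac{\log^2L}L\Big)+\frac CL
\]
of the same number, namely the average of $\CA(m)$ over $W$. By \eqref{eq:R2}, this proves the upper bound in Theorem~\ref{thm:fwd}.

The same argument applies to any conjugation-invariant ensemble with a flat spectrum. For example, it was shown in \cite{CDXBH} that telling a Haar unitary from the square of one takes $L^{\Omega(1)}$ queries. Lemma~\ref{lem:flat} and Theorem~\ref{thm:shuffle} give $\Omega(L/\log^2L)$ forward queries, for every power $q\ge2$.

\section{Time reversal and form factors}\label{sec:rev}

For reversible experiments we bound the error directly by form factors. We use the hybrid argument of \cite{BBBV}, carried to second order and averaged over the cyclic symmetry of an equally spaced spectrum.

Fix a reversible $k$-query experiment. Let $\bar F(z)$ be its acceptance probability on $W\,{\rm diag}(z)\,W^\dagger$, averaged over Haar $W$. This function is symmetric in the entries of $z$ and invariant under a global rotation. Let $z^0_j=e^{2\pi ij/L}$.

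\begin{lemma}\label{lem:hybrid}
For every $z\in\T^L$, with $\tau_p=\frac1L\sum_jz_j^p$,
\[
|\bar F(z)-\bar F(z^0)|\le4k^2\sum_{p\ge1}\frac{|\tau_p|^2}{p^2}.
\]
\end{lemma}

\begin{proof}
Sort the phases in $[0,2\pi)$ and write $\theta_j=2\pi j/L+\varphi+\xi_j$, with $\varphi$ chosen so that $\sum_j\xi_j=0$. Let $d^2=\frac1L\sum_j\xi_j^2$. We first recall Watson's identity \cite{Watson},
\begin{equation}\label{eq:watson}
2\sum_{p\ge1}\frac{|\tau_p|^2}{p^2}=d^2+\frac{\pi^2}{3L^2}.
\end{equation}
To check it, note that the left side equals $L^{-2}\sum_{i,j}\big[\frac12(|\theta_i-\theta_j|-\pi)^2-\frac{\pi^2}6\big]$. For sorted phases this is a quadratic polynomial in $\xi$. Its quadratic part is $d^2$, its linear part vanishes because $\sum_{l=1}^{L-1}(2\pi l/L-\pi)=0$, and its value at $\xi=0$ is $\pi^2/(3L^2)$.

By the two symmetries of $\bar F$, we may replace $z$ by $(z_j^0e^{i\xi_{j+s}})_j$ for any $s\in\mathbb Z_L$. Fix $W$ and take $s$ uniformly at random. The $l$-th query is then $Q_l^0(1+E_l)$, where $Q_l^0$ is the query for $z^0$. The operator $E_l$ is diagonal in a basis that does not depend on $s$, with entries $e^{\pm i\xi_{j+s}}-1$. Hence
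\begin{equation}\label{eq:E}
\E_sE_l^\dagger E_l=\E_sE_lE_l^\dagger\le d^2,\qquad\|\E_sE_l\|\le d^2/2,
\end{equation}
where the last bound uses $\sum_j\xi_j=0$.

Let $\psi^s$ and $\psi^0$ be the perturbed and unperturbed final states, and let $\psi_l$ be the unperturbed state just before query $l$. Telescoping gives
\[
\psi^s-\psi^0=\sum_{l=1}^kB_l^sE_l\psi_l,
\]
where $B_l^s$ is $Q_l^0$ followed by the rest of the perturbed circuit. By \eqref{eq:E} and Minkowski's inequality, $\E_s\|\psi^s-\psi^0\|^2\le k^2d^2$.

Put $\chi_l^s=(B_l^s)^\dagger\Pi\psi^0$, and let $\chi_l^0$ be the same vector for the unperturbed circuit. The same telescoping, run backwards, gives $\E_s\|\chi_l^s-\chi_l^0\|^2\le(k-l)^2d^2$. Therefore
\begin{align*}
\big|\E_s\langle\Pi\psi^0,\psi^s-\psi^0\rangle\big|
&\le\sum_l\Big(\big|\langle\chi_l^0,(\E_sE_l)\psi_l\rangle\big|+\E_s\big|\langle\chi_l^s-\chi_l^0,E_l\psi_l\rangle\big|\Big)\\
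&\le\sum_l\Big(\frac{d^2}2+(k-l)d^2\Big)=\frac{k^2d^2}2.
\end{align*}
The acceptance probability changes by $2\Re\langle\Pi\psi^0,\psi^s-\psi^0\rangle+\|\Pi(\psi^s-\psi^0)\|^2$. Its mean change is thus at most $2k^2d^2$ in modulus. Average over $W$ and use \eqref{eq:watson}.
\end{proof}

Applying the lemma to both ensembles gives
\begin{equation}
\er(k,t)\le\frac{4k^2}{L^2}\sum_{p\ge1}\frac{\CR_2(pt)+\min(p,L)}{p^2}.
\end{equation}
This step used only conjugation invariance, so it holds for any unitarily invariant ensemble of Hamiltonians. For the GUE, insert \eqref{eq:R2} and use
\[
\sum_{p\ge1}\frac{\min(pt,L)}{p^2}\le Ct_*\log(eL/t_*).
\]
The upper bound in Theorem~\ref{thm:rev} follows.

\section{Distinguishing experiments}\label{sec:tests}

It remains to prove the lower bounds. All our experiments start from a maximally entangled state $|{\rm EPR}\rangle$ of the system and a reference, for which $\langle{\rm EPR}|U^p\otimes1|{\rm EPR}\rangle=\tau_p$.

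\subsection{Overlap tests}

Take $p\in\{1,2\}$ as in \eqref{eq:moments}, and write $\Delta=\Delta(t)$. Let $c_1$ be a small absolute constant. We take $t_0,L_0$ large enough that $\Delta\le c_1$.

\medskip\noindent{\bf Forward queries.}
Apply $U^p$ to each of $N$ copies of $|{\rm EPR}\rangle$, and accept if at least one copy is still found in that state. The acceptance probability is $1-(1-|\tau_p|^2)^N$, which lies between $N|\tau_p|^2-N^2|\tau_p|^4/2$ and $N|\tau_p|^2$. The advantage over Haar is therefore at least
\[
cN\Delta^2-CN^2\Delta^4-2N/L^2.
\]
The last term is negligible because $\Delta^2\ge L^{-3/2}$. Choosing $N=\lfloor\min(k/2,c_1/\Delta^2)\rfloor$ gives $\ef(k,t)\ge c\min(1,k\Delta^2)$.

\medskip\noindent{\bf Reversible queries.}
For odd $N$, amplitude amplification \cite{BHMT} uses $N$ applications of $U^{\pm p}$ and accepts with probability $\sin^2(N\arcsin|\tau_p|)$. This lies between $N^2|\tau_p|^2-3N^4|\tau_p|^4$ and $N^2|\tau_p|^2$. The advantage is at least
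\[
cN^2\Delta^2-CN^4\Delta^4-2N^2/L^2.
\]
Take $N$ to be the largest odd integer not exceeding $\min(k/2,c_1/\Delta)$. This gives $\er(k,t)\ge c\min(1,k^2\Delta^2)$ and completes the proof of Theorem~\ref{thm:rev}.

\subsection{A return test}

For $t\le L^{1/3}$, the overlap test already gives $\ef(L,t)\ge c$. Near the dip it would need about $L^{3/2}$ queries. We do better by using a single long run that probes the form factor at all the times $t,2t,3t,\dots$, most of which lie on the plateau. We use the monitored returns of Gr\"unbaum, Vel\'azquez, Werner and Werner \cite{GVWW}.

Let $t\ge L^{1/3}$. Start from $|{\rm EPR}\rangle$ and apply $U$ up to $L$ times. After each step, measure the projector onto $|{\rm EPR}\rangle$. If the first return occurs at step $j$, accept with probability $\rho^{2j}$; if there is no return, reject. Here $\rho^2=e^{-1/(\delta L)}$, and $\delta$ is a small absolute constant. The constants $c,C$ below do not depend on $\delta$, and we take $L_0$ large in terms of $\delta$.

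The first-return amplitudes $f_j$ obey the renewal equation $\tau_p=\sum_{j=1}^pf_j\tau_{p-j}$, with $\tau_0=1$. Their generating function is thus
\[
f(\zeta)=\frac{a(\zeta)}{1+a(\zeta)},\qquad a(\zeta)=\sum_{p\ge1}\tau_p\zeta^p=\frac1L\Tr\frac{\zeta U}{1-\zeta U}.
\]
Since $\sum_j|f_j|^2\le1$, the acceptance probability lies between $q-e^{-1/\delta}$ and $q$, where
\[
q=\sum_{j\ge1}\rho^{2j}|f_j|^2=\int|f(\rho z)|^2\,dm(z).
\]

For any unitary, $\Re(1+a)\ge1/2$. For Haar $U$ it follows that
\begin{equation}
\E\,q\le\frac4{L^2}\sum_{p\ge1}p\rho^{2p}\le4\delta^2.
\end{equation}

For GUE evolution we use $|f|^2\ge|a|^2-2|a|^3$. Every $p$ with $L^{2/3}\le p\le\delta L$ has $pt\ge L$ and $\rho^{2p}\ge1/e$. So Lemma~\ref{lem:gue}(b) gives
\[
\E\int|a(\rho z)|^2\,dm=\sum_{p\ge1}\rho^{2p}\,\E|\tau_p|^2\ge c\delta.
\]
For $|\zeta|=\rho$, the variable $a(\zeta)$ has the form $\Tr\,h(H)$ with $\|h\|_\infty\le1/(L(1-\rho))\le4\delta$. Its mean is at most $\alpha_t\le CL^{-1/2}\le\sqrt\delta$ in modulus. The mean spectral density on the circle is at most $2$, so Lemma~\ref{lem:gue}(c) gives
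\[
\Var\,a(\zeta)\le\frac{2\rho^2}{L(1-\rho^2)}\le2\delta,\qquad\E|a(\zeta)|^4\le C\delta^2.
\]
Hence $\E|a(\zeta)|^3\le C\delta^{3/2}$, and the advantage is at least
\[
c\delta-C\delta^{3/2}-4\delta^2-e^{-1/\delta}.
\]
This is a positive constant for small $\delta$, which completes the proof of Theorem~\ref{thm:fwd}.

\section{Discussion}\label{sec:disc}

Our results are consistent with the late-time rise of the frame potential found in \cite{CHLY}. On the plateau, one overlap test succeeds with probability of order $1/L$ for GUE evolution, and with probability $1/L^2$ for a Haar unitary. The frame potential is sensitive to this large ratio. A forward experiment sees only the small difference, and needs of order $L$ repetitions to do so. Theorem~\ref{thm:fwd} says that no adaptive strategy improves on this by more than a factor $\log^2L$. We make no claim about relative-error designs.

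With time reversal, amplitudes rather than probabilities accumulate. The design order then traces out the slope, dip, ramp and plateau. In this sense the special role of the dip is a statement about strong designs.

Two gaps remain. We do not know whether the factors $\log^2L$ and $\sqrt{\log L}$ between our bounds on the design orders are necessary. Also, the return test is sequential, so experiments restricted to parallel queries might be fooled beyond order $L$ near the dip. On the plateau they are not, since the overlap test with $p=1$ is parallel.

\appendix

\section{Estimates for the GUE}\label{app:gue}

Here we prove Lemma~\ref{lem:gue}. The joint eigenvalue density of $H$ is $|\Psi|^2$, where $\Psi$ is the Slater determinant of the oscillator states $|0\rangle,\dots,|L-1\rangle$, with position operator $\hat x=(b+b^\dagger)/\sqrt L$. Let $P$ project onto these states, and let $Q=1-P$. For $X=\Tr\,h(H)$,
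\begin{equation}\label{eq:fermi}
\E X=\Tr\big(Ph(\hat x)\big),\qquad\Var X=\|Qh(\hat x)P\|_2^2,
\end{equation}
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

\subsection*{The slope}

With $y=s^2/L$, we have $\langle j|e^{-is\hat x}|j\rangle=e^{-y/2}{\sf L}_j(y)$, where ${\sf L}_j$ is the Laguerre polynomial. Summing over $j<L$ gives
\[
s\,u(s)={\cal L}(y):=L^{-1/2}y^{1/2}e^{-y/2}\,{\sf L}^{(1)}_{L-1}(y).
\]
The uniform estimates for normalized Laguerre functions \cite[Lemma 1.5.3]{Thangavelu} give, in this case,
\[
|{\cal L}(y)|\le C\begin{cases}(Ly)^{-1/4},&1/(4L)\le y\le2L,\\ L^{-1/3},&2L\le y\le6L,\\ e^{-cy},&y\ge6L.\end{cases}
\]
This implies the first claim of (a). The second is the Hilb-type formula \cite[Theorem 8.22.4]{Szego}, which gives ${\cal L}(y)=J_1(2\sqrt{Ly})+O(L^{-3/4})$ uniformly for $0<y\le4$.

\subsection*{The ramp and plateau}

By \eqref{eq:fermi}, $\CV(s)=\|Qe^{-is\hat x}P\|_2^2\le L$. The commutator $[\hat x,P]=|L\rangle\langle L-1|-|L-1\rangle\langle L|$ has trace norm $2$. By Duhamel's formula,
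\[
\CV(s)\le\|Qe^{-is\hat x}P\|_1\le\big\|[e^{-is\hat x},P]\big\|_1\le2s.
\]

For the lower bound, note that $\CV(s)$ is the sum over $j<L$ of the probability that $b^\dagger b\ge L$ in the state $e^{-is\hat x}|j\rangle$. In that state $b^\dagger b$ is distributed as $j+y+Z$, where
\[
Z=b^\dagger b-j+i\sqrt y\,(b-b^\dagger)
\]
is measured in $|j\rangle$. A direct computation gives
\[
\E Z=0,\qquad\varsigma^2:=\E Z^2=y(2j+1),\qquad\E Z^4=\varsigma^2+y^2(6j^2+6j+3).
\]
For $j\ge L/2$ we have $\varsigma\ge s\ge1$, so $\E Z^4\le4\varsigma^4$. H\"older's inequality gives $\E|Z|\ge\varsigma/2$, and so $\E\max(Z,0)\ge\varsigma/4$. By the Paley--Zygmund inequality, $Z\ge s/8$ with probability at least $1/64$. Every $j$ with $L-\min(s/8,L/2)\le j<L$ therefore contributes at least $1/64$ to $\CV(s)$. This proves (b).

\subsection*{Fourth moments}

The variance bound in (c) is immediate from \eqref{eq:fermi}. For the fourth moment it suffices to treat real $h$. Let $B=QhP$ and $h_0=PhP+QhQ$. Write $\widehat O$ for the sum of a one-body operator $O$ over the $L$ particles, and put $Y=\widehat h-\E X$. Then $Y\Psi=\widehat B\Psi$ and
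\[
Y^2\Psi=\|B\|_2^2\,\Psi+\widehat{[h_0,B]}\,\Psi+\widehat B^{\,2}\Psi.
\]
The three terms have zero, one and two excited particles, so they are orthogonal. The second has norm $\|[h_0,B]\|_2\le2\|h\|_\infty\|B\|_2$. If $s_i$ are the singular values of $B$, the third has squared norm $4\sum_{i<j}s_i^2s_j^2\le2\|B\|_2^4$. Hence
\[
\E(X-\E X)^4=\|Y^2\Psi\|^2\le3(\Var X)^2+4\|h\|_\infty^2\Var X.
\]

\section{The splitting measure}\label{app:split}

Here we prove Lemma~\ref{lem:split}. On the boundary of $\CK$, write $x=\frac34\cos\vartheta+\frac32i\sin\vartheta$. Then
\[
|1\pm x|^2=\frac{13}4\pm\frac32\cos\vartheta-\frac{27}{16}\cos^2\vartheta\le\frac{43}{12},
\]
which gives the value of $\kappa$.

We first solve \eqref{eq:split} on the imaginary axis. Let $x=iT$ and $T=\tan\varphi$, where $\varphi\in(-\pi/2,\pi/2)$ has probability density $\cos^N\varphi/Z_N$. The normalization is
\[
Z_N=\pi2^{-N}\binom N{N/2}\ge\frac c{\sqrt N}.
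\]
Since $(1\pm x)/2=e^{\pm i\varphi}/(2\cos\varphi)$, the expectation of the integrand in \eqref{eq:split} is
\[
\frac{2^{-N}}{Z_N}\int_{-\pi/2}^{\pi/2}e^{i(2p-N)\varphi}\,d\varphi=\delta_{p,N/2}\binom N{N/2}^{-1}.
\]
The part of this measure with $|T|\le3/2$ lies in $\CK$, and we keep it. We now move the rest into $\CK$ without changing any moment of degree at most $N$.

The map $x(w)=i\big(w+\frac{27}{64w}\big)$ sends $|w|>9/8$ onto the exterior of $\CK$. For $|T|>3/2$, the point $iT$ has a real preimage with $9/8<|w|\le|T|$. If $g$ is a polynomial of degree at most $N$, the maximum principle for $g(x(w))/w^N$ gives
\[
|g(iT)|\le(8|T|/9)^N\max_{\CK}|g|.
\]
Also $|T|^N\cos^N\varphi\le1$. So the functional $g\mapsto\E\big[g(iT)\,\mathbf 1_{|T|>3/2}\big]$ has norm at most $C\sqrt N(8/9)^N\le Ce^{-cN}$ with respect to the maximum on $\CK$. By the Hahn--Banach and Riesz theorems, it is represented by a complex measure on $\CK$ of total variation at most $Ce^{-cN}$.

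Let $\omega_N$ be the sum of this measure and the part that we kept. It satisfies \eqref{eq:split}, has total mass one, and obeys $\|\omega_N\|\le1+Ce^{-cN}$.

Finally, on $|T|\le3/2$ the kept part has density at most $C\sqrt Ne^{-cNT^2}$ in $T$, so it gives mass at most $Ce^{-cy}$ to $\{NT^2>y\}$. The other part has total variation at most $Ce^{-cN}$, and $N|x|^2\le9N/4$ on $\CK$. It therefore obeys the same tail bound.

\end{document}
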